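\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\din}{d_{\mathrm{in}}}

\begin{document}
\title{\bf\Large Irrational decomposition thresholds of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$F$-decomposition} of a graph $G$ is a partition of its edges into copies of $F$. The \emph{decomposition threshold} $\delta_F$ is the asymptotically smallest ratio $\delta(G)/|V(G)|$ that guarantees such a partition, subject to the necessary divisibility conditions.

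We prove that decomposition thresholds can be irrational. For every large integer $k$, we construct a connected $3$-chromatic graph with threshold $(k+2)/(k+\sqrt{k^2-1})$, so every real quadratic field is generated by a decomposition threshold. We also show that, for every $r\geq2$, the irrational thresholds of connected $(r+1)$-chromatic graphs are dense in an interval. This settles, in every chromatic number, whether $\delta_F$ must be rational, since Glock, K\"uhn, Lo, Montgomery and Osthus showed that bipartite graphs have threshold $0$, $1/2$ or $2/3$. Our examples also have irrational fractional decomposition thresholds.
\end{abstract}

\section{Introduction}

For graphs $F$ and $G$, an \emph{$F$-decomposition} of $G$ is a collection of copies of $F$ whose edge sets partition $E(G)$. It can exist only if $G$ is \emph{$F$-divisible}, meaning that $e(F)$ divides $e(G)$ and that the greatest common divisor $\gcd(F)$ of the degrees of $F$ divides every degree of $G$. The \emph{decomposition threshold} $\delta_F$ is the infimum of those $\delta\geq0$ for which every sufficiently large $F$-divisible graph $G$ with minimum degree
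\[
\delta(G)\geq\delta\,|V(G)|
\]
has an $F$-decomposition. A \emph{fractional $F$-decomposition} gives nonnegative weights to the copies of $F$ so that the copies through each edge have total weight one. Asking only for this in the definition above yields the \emph{fractional threshold} $\delta_F^*\leq\delta_F$.

Wilson~\cite{W76} proved that large $F$-divisible complete graphs have $F$-decompositions. The minimum degree problem goes back to a conjecture of Nash-Williams~\cite{NW70} on triangles, recently proved by Delcourt and Postle~\cite{DP26}, which gives $\delta_{K_3}=3/4$. Building on work of Barber, K\"uhn, Lo and Osthus~\cite{BKLO16}, Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO19} proved that
\begin{equation}\label{eq:bipartite}
\delta_F\in\{0,1/2,2/3\}\qquad\text{for every bipartite graph }F,
\end{equation}
and that $\delta_F\in\{\delta_F^*,1-1/\chi,1-1/(\chi+1)\}$ when $\chi=\chi(F)\geq5$. They remarked that it is unclear what a formula for general $F$ might look like. The following problem appears in the survey~\cite{GKO21}, which we recommend for further history.

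\begin{problem}[Glock--K\"uhn--Osthus~{\cite[Problem~3.2]{GKO21}}]\label{prob:GKO}
Determine $\delta_F$ for every graph $F$.
\end{problem}

A first question about any such formula is whether its values are always rational. They are rational for the minimum degree thresholds that force one copy of $F$~\cite{ES46,ES66} or a perfect $F$-tiling~\cite{KO09}, and for chromatic thresholds~\cite{ABGKM13}. In contrast, finite families of hypergraphs can have irrational Tur\'an densities~\cite{BT12,P14}.

Exact values of $\delta_F$ for non-bipartite graphs have been found only recently. Granet and Horsley~\cite{GH26} showed that $\delta_{C_\ell}=\ell/(2\ell-2)$ for long odd cycles; see~\cite{HHW26,GHS26} for subsequent work on odd cycles and other $3$-chromatic graphs. As far as we know, every threshold determined so far is rational. The closest result in the other direction is a lower bound of Bryant, Dukes, Horsley, Maenhaut and Montgomery~\cite[Lemma~3.3]{BDHMM24}, which comes from unbalanced complete $4$-partite graphs and involves a square root. We know of no case in which an irrational value of that bound has been proved sharp.

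Our first theorem answers the rationality question in the negative.

\begin{theorem}\label{thm:explicit}
For every sufficiently large integer $k$, there is a connected $3$-chromatic graph $F$ with
\[
\delta_F=\delta_F^*=\frac{k+2}{k+\sqrt{k^2-1}}.
\]
Consequently, every real quadratic field equals $\mathbb Q(\delta_F)$ for some connected $3$-chromatic graph $F$.
\end{theorem}

Irrational values occur in every chromatic number not excluded by~\eqref{eq:bipartite}, and they are dense just above the Tur\'an density.

\begin{theorem}\label{thm:dense}
For every integer $r\geq2$, there is $c_r>0$ such that the closure of
\[
\{\delta_F:F\text{ is connected},\ \chi(F)=r+1,\ \delta_F=\delta_F^*\notin\mathbb Q\}
\]
contains the interval $[1-1/r,\,1-1/r+c_r]$.
\end{theorem}

Thus no solution of Problem~\ref{prob:GKO} can express $\delta_F$ as a rational function of rational graph parameters, as the Erd\H{o}s--Stone and K\"uhn--Osthus theorems do for their thresholds. The problem itself remains open, and we do not know whether $\delta_F$ can have algebraic degree greater than two.

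In Section~\ref{sec:family}, we state an exact formula for a two-parameter family of graphs, describe these graphs, and prove the lower bound. Each of them consists of a dense core with a long pendant path. The upper bound is proved in three steps. Section~\ref{sec:core} packs homomorphic images of the core, Section~\ref{sec:path} covers the remaining edge weight by images of the path, and Section~\ref{sec:exact} turns the result into a decomposition. Both theorems above are deduced at the end of Section~\ref{sec:exact}.
\medskip

All graphs are finite and simple, and $[r]\coloneqq\{1,\dots,r\}$. We put $a^+\coloneqq\max\{a,0\}$ and let $d(v,U)$ be the number of neighbours of a vertex $v$ in a set $U$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\section{A family of quadratic thresholds}\label{sec:family}

Both of our theorems follow from the next result.

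\begin{theorem}\label{thm:formula}
For every integer $r\geq2$, there is $t_0>0$ with the following property. Let $t\in(0,t_0]$ and $\lambda\in(1,1+4t]$ be rational, and define
\[
\kappa\coloneqq r^2+\left\lfloor\frac{r^2}4\right\rfloor\frac{(\lambda-1)^2}{\lambda},
\qquad
\varphi(\delta)\coloneqq\frac{(2-r(1-\delta))^2}{\kappa}-(1-\delta)^2.
\]
Then the equation $\varphi(\delta)=4t\delta$ has two real roots. If $\delta_0$ is the smaller one, then there is a connected graph $F$ with $\chi(F)=r+1$ and
\[
\delta_F=\delta_F^*=\delta_0.
\]
\end{theorem}

We fix $r$, choose constants
\begin{equation}\label{eq:hierarchy}
0<t_0\ll\nu\ll\zeta\ll\gamma\ll1/r,
\end{equation}
and fix $t$ and $\lambda$ as in the theorem. Constants implicit in $O(\cdot)$ depend only on $r$.

Let us first locate $\delta_0$. Put $\sigma\coloneqq1-r^2/\kappa$, so that $0<\sigma\leq(\lambda-1)^2/4\leq4t^2$. For $\delta=1-1/r+\varepsilon$, we have
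\begin{equation}\label{eq:expanded}
\varphi(\delta)-4t\delta
=\frac{4\varepsilon}{r}-\frac{\sigma(1+r\varepsilon)^2}{r^2}-4t\left(1-\frac1r+\varepsilon\right).
\end{equation}
This is a concave quadratic in $\varepsilon$. It is negative at $\varepsilon=(r-1)t$, and it equals $4t/r-O(t^2)>0$ at $\varepsilon=rt$. Hence it has two real roots, and
\begin{equation}\label{eq:root}
t<\delta_0-\left(1-\frac1r\right)<rt,
\qquad
\varphi(\delta)<4t\delta\quad\text{for all }\delta<\delta_0.
\end{equation}

\subsection{The construction}

\begin{construction}[$J$ and $F$]\label{cons:F}
Choose a positive integer $h$ such that, with $p\coloneqq r^3h$, both $q\coloneqq\lambda p$ and $hp/t$ are integers. Take disjoint sets $A_1,\dots,A_r$ of size $q$ and $B_1,\dots,B_r$ of size $h$, and fix a $p$-element subset $A_i'\subseteq A_i$ for each $i$. The \emph{core} $J$ is the graph on the union of these sets with the following edges.
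\begin{enumerate}
\item For $i\neq j$, join every vertex of $A_i\cup B_i$ to every vertex of $A_j$.
\item For each $i$, join every vertex of $B_i$ to every vertex of $A_i'$.
\end{enumerate}
Fix a vertex $o\in A_1$. The graph $F$ is obtained from $J$ by attaching at $o$ a pendant path with $M\coloneqq hp/t-e(J)$ edges. Thus
\[
hp=t\,e(F).
\]
\end{construction}

Since $q\leq2p$, we have
\[
e(J)\leq\binom r2q^2+r^2hq\leq\frac{r^2q^2}{2}\leq2r^5hp.
\]
Also, $1\leq q-p\leq4tp$. It follows that $F$ is well defined and
\begin{equation}\label{eq:sizes}
q^2\leq e(J)=O(t\,e(F)),\qquad M\geq\frac{e(F)}2\geq q^2,\qquad q\geq\frac1{4t}.
\end{equation}
The graph $F$ is connected, and $\gcd(F)=1$ because $F$ has a leaf. It contains $K_{r+1}$, and $B_1\cup\dots\cup B_r$ is independent, so $\chi(F)=r+1$.

Here is the idea. The critical host graphs are complete $r$-partite graphs with a few edges added inside the parts, and these inner edges are scarce. An economical copy of $J$ places $A_1,\dots,A_r$ in different parts. A vertex of $B_i$ then uses $p$ inner edges if it lies in the same part as $A_i$, and $q$ inner edges otherwise. A shortage of inner edges in one part can therefore be made up elsewhere, but only at the unfavourable rate $q/p$. Unbalancing the parts creates such a shortage, with an effect linear in the imbalance. It also increases the total number of inner edges, with an effect quadratic in the imbalance. The best compromise leads to the quadratic equation for $\delta_0$.

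The next two lemmas make this precise. In both, $z=(z_1,\dots,z_r)$ belongs to $\{p,q\}^r$, and we write
\[
Z\coloneqq\sum_{i=1}^rz_i,\qquad Z'\coloneqq\sum_{i=1}^r\frac1{z_i}.
\]

\begin{lemma}\label{lem:cost}
Colour $V(J)$ arbitrarily with colours from $[r]$, and let each monochromatic edge of colour $j$ cost $z_j$. Then the total cost is at least $hpZ$.
\end{lemma}

\begin{proof}
Let $c_i$ be a most frequent colour on $A_i$, so it occurs there at least $q/r$ times. If $c_i=c_j$ for some $i\neq j$, then there are at least $q^2/r^2\geq rhq\geq hZ$ monochromatic edges, each costing at least $p$. We may thus assume that $(c_1,\dots,c_r)$ is a permutation of $[r]$.

Recolour all of $A_i$ with $c_i$, for every $i$. A vertex of $A_i$ that changes colour previously had colour $c_j$ for some $j\neq i$. It therefore loses at least $q/r$ monochromatic edges to vertices whose colour does not change. It gains at most $rh$ monochromatic edges, all going to $B_1\cup\dots\cup B_r$. Since $pq/r\geq rhq$, the total cost does not increase.

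Now a vertex of $B_i$ contributes $pz_{c_i}$ if it has colour $c_i$, and it contributes $qz_j\geq qp\geq pz_{c_i}$ if it has another colour $j$. Summing over these vertices gives the bound.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $\theta=1-\delta$, and let $\alpha_1,\dots,\alpha_r$ be real numbers with sum $1$. Then
\[
\sum_{i=1}^rz_i\alpha_i(\alpha_i-\theta)\geq\frac{Z\varphi(\delta)}4.
\]
Equality holds if exactly $\lfloor r/2\rfloor$ entries of $z$ equal $q$ and
\begin{equation}\label{eq:optimal-parts}
\alpha_i=\frac\theta2+\frac{1-r\theta/2}{z_iZ'}\qquad(i\in[r]).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\sum_iz_i\alpha_i(\alpha_i-\theta)
=\sum_iz_i\left(\alpha_i-\frac\theta2\right)^2-\frac{Z\theta^2}4
\geq\frac Z4\left(\frac{(2-r\theta)^2}{ZZ'}-\theta^2\right),
\]
with equality under~\eqref{eq:optimal-parts}. If $k$ entries of $z$ equal $q$, then
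\[
ZZ'=r^2+k(r-k)\frac{(q-p)^2}{pq}\leq\kappa,
\]
with equality for $k=\lfloor r/2\rfloor$.
\end{proof}

\subsection{The lower bound}

We use a weighted and unbalanced form of the standard space barrier; for the balanced bipartite form, see~\cite[Lemma~3.1]{BDHMM24}.

\begin{proposition}\label{prop:lower}
We have $\delta_F^*\geq\delta_0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:root}, it suffices to show that $\delta_F^*\geq\delta$ whenever $\delta=1-1/r+\varepsilon<\delta_0$ with $\varepsilon>t$. Put $\theta\coloneqq1-\delta$, and take $z$ and $\alpha_i$ as in the equality case of Lemma~\ref{lem:quadratic}. The numbers $\alpha_i$ sum to $1$. Since $z_iZ'\leq r\lambda$ and
\[
\lambda\leq1+4t<\frac{1+r\varepsilon}{1-r\varepsilon},
\]
we have
\[
\alpha_i-\frac\theta2\geq\frac{1+r\varepsilon}{2r\lambda}>\frac{1-r\varepsilon}{2r}=\frac\theta2.
\]
Thus $\alpha_i>\theta>0$.

For large $n$, take an $n$-vertex complete $r$-partite graph with parts $V_i$ of size $(\alpha_i+o(1))n$. Inside $V_i$, add a regular graph of degree $(\alpha_i-\theta+o(1))n$. Then delete fewer than $e(F)$ edges to make the number of edges divisible by $e(F)$. The resulting graph $G$ is $F$-divisible, and all its degrees are $(\delta+o(1))n$.

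Suppose that $G$ has a fractional $F$-decomposition. Its total weight is $e(G)/e(F)$. Applying Lemma~\ref{lem:cost} to the core of each copy of $F$, coloured by the parts $V_i$, we obtain
\[
\sum_iz_i\,e(G[V_i])\geq hpZ\,\frac{e(G)}{e(F)}=\left(\frac{tZ\delta}2+o(1)\right)n^2.
\]
By Lemma~\ref{lem:quadratic}, the left-hand side is $(Z\varphi(\delta)/8+o(1))n^2$. For large $n$, this contradicts the inequality $\varphi(\delta)<4t\delta$ from~\eqref{eq:root}.
\end{proof}

\section{Packing the core}\label{sec:core}

For the upper bound, we first work with homomorphisms in place of copies. Let $w$ be a nonnegative function on the homomorphisms $\psi\colon H\to G$. Its \emph{size} is $\sum_\psi w(\psi)$, and the \emph{load} of an edge $e$ of $G$ is
\[
\sum_\psi w(\psi)\,\bigl|\{f\in E(H):\psi(f)=e\}\bigr|.
\]
We call $w$ a \emph{weighted $H$-packing} if every load is at most $1$, and we call it \emph{perfect} if every load equals $1$.

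The next proposition packs as many cores as an $F$-decomposition would contain, while leaving spare room on a well-connected subgraph.

\begin{proposition}\label{prop:core}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with $\delta(G)\geq\delta_0n$. Then $G$ has a weighted $J$-packing of size $e(G)/e(F)$ and a spanning subgraph $R$ with the following properties.
\begin{enumerate}
\item Every homomorphism of positive weight is constant on each $A_i$.
\item Every edge of $R$ has load at most $3/4$.
\item For any two vertices $v,y$, not necessarily distinct, there is $\ell\in\{2,3,4\}$ such that $R$ has at least $tn^{\ell-1}$ walks of length $\ell$ from $v$ to $y$.
\end{enumerate}
\end{proposition}

When $G$ is nearly $r$-partite, we extend inner edges to cliques, as is usual for packings above the Tur\'an number (see, for example, Gy\H{o}ri~\cite{Gy91}). Cliques alone do not suffice here, because they put all the sets $B_i$ in the same part. We therefore spend the inner edges forced by the part sizes on more economical homomorphisms, and use cliques only for the surplus.

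\begin{proof}
We distinguish two cases.

\smallskip
\noindent\textbf{Case 1.} $G$ has at least $\nu n^{r+1}$ copies of $K_{r+1}$.

For each such clique, choose a homomorphism from $J$ onto it that is constant on each $A_i$. Distribute the total weight $e(G)/e(F)$ equally among these homomorphisms. An edge lies in at most $n^{r-1}$ of the cliques, so by~\eqref{eq:sizes} its load is at most
\[
e(J)\cdot\frac{n^2}{e(F)}\cdot\frac{n^{r-1}}{\nu n^{r+1}}=O(t/\nu)\leq\frac34.
\]
Any two vertices have at least $(2\delta_0-1)n\geq tn$ common neighbours, so we may take $R=G$.

\smallskip
\noindent\textbf{Case 2.} $G$ has fewer than $\nu n^{r+1}$ copies of $K_{r+1}$.

Choose a partition $V(G)=V_1\cup\dots\cup V_r$ with as few edges inside the parts as possible. Call these edges \emph{inner} and all others \emph{crossing}. By the graph removal lemma (see~\cite{CF13}) and the Erd\H{o}s--Simonovits stability theorem~\cite{S68}, there are at most $\zeta^2n^2/2$ inner edges. Since $e(G)\geq(1-1/r)n^2/2$, counting crossing edges gives $\sum_i(|V_i|-n/r)^2\leq\zeta^2n^2$. In particular,
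\[
\bigl||V_i|-n/r\bigr|\leq\zeta n\qquad(i\in[r]).
\]

For $v\in V_i$, let $\din(v)\coloneqq d(v,V_i)$, and let $\bar d(v)$ be the number of non-neighbours of $v$ outside $V_i$. Define
\[
\beta_i\coloneqq|V_i|-(1-\delta_0)n,\qquad E_i\coloneqq\frac{\beta_i|V_i|}2,
\]
\[
x(v)\coloneqq d(v)-\delta_0n+\bar d(v),\qquad \Delta\coloneqq\sum_{v\in V(G)}x(v).
\]
The numbers $\beta_i$ and $E_i$ may be negative. For $v\in V_i$, the definitions give
\begin{equation}\label{eq:excess}
\din(v)=\beta_i+x(v),\qquad \bar d(v)\leq x(v)\leq n,\qquad 2e(G)\leq\delta_0n^2+\Delta.
\end{equation}
By~\eqref{eq:root}, we have $|\beta_i|\leq2\zeta n$, and hence $\Delta\leq3\zeta n^2$.

Let $v\in V_i$ and $k\neq i$. The choice of the partition gives $d(v,V_k)\geq\din(v)$, while the minimum degree condition gives $d(v,V_k)+\din(v)\geq n/r-2\zeta n$. Therefore
\begin{equation}\label{eq:cross-degree}
d(v,V_k)\geq\max\left\{\din(v),\frac n{3r}\right\}.
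\end{equation}

Call $v$ \emph{good} if $x(v)\leq\gamma n$, and \emph{bad} otherwise. A good vertex satisfies $\bar d(v)\leq\gamma n$ and $\din(v)\leq2\gamma n$. The set $W$ of bad vertices satisfies
\begin{equation}\label{eq:bad}
|W|\leq\frac{\Delta}{\gamma n}\leq\frac{\gamma n}4.
\end{equation}

We now divide the inner edges between their endpoints. For $v\in V_i$, let $U(v)$ be the set of all neighbours of $v$ in $V_i$ if $v$ is good, and the set of its good neighbours in $V_i$ if $v$ is bad. Put
\[
s(v)\coloneqq\left(\frac{\beta_i}2+\frac{\gamma x(v)}8\right)^+\leq\frac{\gamma n}4.
\]
Then $s(v)\leq|U(v)|/2$. For good $v$ this follows from~\eqref{eq:excess}, and for bad $v$ it follows from $|U(v)|\geq\gamma n-2\zeta n-|W|\geq\gamma n/2$. Give each ordered pair $(v,u)$ with $u\in U(v)$ the \emph{budget}
\[
c(v,u)\coloneqq\frac{s(v)}{|U(v)|}\leq\frac12.
\]
The total budget is
\begin{equation}\label{eq:budget}
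\sum_vs(v)\geq\sum_iE_i+\frac{\gamma\Delta}8.
\end{equation}
All load on an inner edge will be charged to one of its two orientations, within these budgets. Thus every inner edge will have load at most $1$.

Set
\[
m_0\coloneqq\frac{\delta_0n^2}{2e(F)},\qquad D\coloneqq hp\,m_0=\frac{t\delta_0n^2}2.
\]
Let $b_{ii}\coloneqq p$ and $b_{ij}\coloneqq q$ for $i\neq j$, so that a vertex of $B_i$ has $b_{ij}$ neighbours in $A_j$. The first claim decides how often $B_i$ is sent to $V_j$.

\begin{claim}\label{cl:allocation}
There are numbers $\pi_{ij}\geq0$, with $\sum_j\pi_{ij}=1$ for every $i$, such that the quantities $L_j\coloneqq m_0h\sum_i\pi_{ij}b_{ij}$ satisfy
\[
L_j\leq E_j^+\quad(j\in[r]),\qquad \sum_jL_j\leq\sum_jE_j.
\]
\end{claim}

\begin{poc}
Let $I\coloneqq\{i:E_i<D\}$. Put $z_i=q$ for $i\in I$ and $z_i=p$ otherwise. Lemma~\ref{lem:quadratic} with $\alpha_i=|V_i|/n$ gives
\[
\sum_iz_iE_i\geq\frac{Z\varphi(\delta_0)n^2}8=ZD,
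\]
or equivalently
\begin{equation}\label{eq:trade}
\frac qp\sum_{i\in I}(D-E_i)\leq\sum_{j\notin I}(E_j-D).
\end{equation}
For $i\notin I$, set $\pi_{ii}=1$. For $i\in I$, set $\pi_{ii}=E_i^+/D$, and divide the remainder $1-\pi_{ii}$ among the indices $j\notin I$ in proportion to $E_j-D$. This is possible because the right-hand side of~\eqref{eq:trade} is positive when $I\neq\varnothing$. All other entries are zero.

Then $L_i=E_i^+$ for $i\in I$. For $j\notin I$, the quantity $L_j-D$ is the proportional share of $(q/p)\sum_{i\in I}(D-E_i^+)$ assigned to $j$, which is at most $E_j-D$ by~\eqref{eq:trade}. Finally, the function $a\mapsto a+(q/p)(D-a)$ is decreasing, so
\[
\sum_jL_j\leq(r-|I|)D+\sum_{i\in I}\left(E_i+\frac qp(D-E_i)\right)\leq\sum_jE_j,
\]
again by~\eqref{eq:trade}.
\end{poc}

Consider the following random map from $V(J)$ to $V(G)$. Choose $a_j\in V_j$ uniformly for each $j$. If $L_j>0$, then $\beta_j>0$, and we also choose a uniformly random neighbour $u_j$ of $a_j$ in $V_j$. These choices are independent for different $j$. Independently of them, choose for each $i$ an index $j(i)$ with $\mathbb P(j(i)=j)=\pi_{ij}$. Send
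\[
A_j\text{ to }a_j,\qquad B_i\text{ to }u_{j(i)}.
\]
Call $j$ \emph{active} if $j=j(i)$ for some $i$. The outcome is \emph{successful} if all vertices in the image are good, the vertices $a_1,\dots,a_r$ form a clique, and $u_ja_k\in E(G)$ whenever $j$ is active and $k\neq j$.

A successful outcome is a homomorphism. We give it weight equal to $m_0$ times its probability, and charge its load on the inner edge $a_ju_j$ to the pair $(a_j,u_j)$. Let $m_1\leq m_0$ be the total weight assigned in this way.

\begin{claim}\label{cl:first}
The successful outcomes respect all budgets and use at most
\[
\sum_iE_i-rhp(m_0-m_1)
\]
of the total budget. They put load $O(\gamma)$ on each crossing edge. Moreover, $hp(m_0-m_1)=O(\Delta/\gamma)$.
\end{claim}

\begin{poc}
Suppose that $L_j>0$, and let $v,u\in V_j$ be adjacent. If we kept all outcomes, the charge on $(v,u)$ would be
\begin{equation}\label{eq:charge}
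\frac{L_j}{|V_j|\din(v)}\leq\frac{\beta_j}{2\din(v)}\leq\frac12.
\end{equation}
A successful outcome charges $(v,u)$ only if $v$ is good, and then the middle expression is at most $c(v,u)$. The total charge of all outcomes would be $\sum_jL_j\leq\sum_jE_j$. Every outcome sends at least $rhp$ edges of $J$ to inner edges, so discarding the unsuccessful ones saves at least $rhp(m_0-m_1)$.

Since $D\cdot\mathbb P(j\text{ is active})\leq D\sum_i\pi_{ij}\leq L_j$, summing~\eqref{eq:charge} over $v$ gives
\begin{equation}\label{eq:apex}
D\cdot\mathbb P(j\text{ is active and }u_j=u)\leq\frac{\din(u)}2\qquad(u\in V_j).
\end{equation}
Now fix a crossing edge between $V_j$ and $V_k$. In the role of $a_ja_k$, it receives load at most $m_0q^2/(|V_j||V_k|)=O(t)$, by~\eqref{eq:sizes}. In the role of $u_ja_k$, it is the image of at most $rhq$ edges of $J$, and its endpoint $u\in V_j$ must be good. By~\eqref{eq:apex} and the independence of $a_k$, the load in this role is at most
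\[
rhq\cdot\frac{\din(u)}{2hp}\cdot\frac1{|V_k|}=O(\gamma).
\]
The role of $u_ka_j$ is symmetric.

Finally, $hp(m_0-m_1)$ is $D$ times the probability of failure. We bound the contribution of each cause of failure using $D\leq n^2$, \eqref{eq:bad}, \eqref{eq:apex} and $\sum_v\bar d(v)\leq\Delta$.
\begin{itemize}
\item A bad $a_j$ contributes at most $n^2|W|/|V_j|=O(\Delta/\gamma)$.
\item A non-edge $a_ja_k$ contributes at most $n^2\Delta/(|V_j||V_k|)=O(\Delta)$.
\item A bad $u_j$ with $j$ active contributes at most $n|W|\leq\Delta/\gamma$.
\item A non-edge $u_ja_k$ with $j$ active contributes at most $\sum_{u\in V_j}n\bar d(u)/|V_k|=O(\Delta)$.
\end{itemize}
Summing over $j$ and $k$ proves the claim.
\end{poc}

We spend the rest of the budget on cliques. Let $v\in V_i$ and $u\in U(v)$, and let $c'(v,u)$ be the unused part of $c(v,u)$. An \emph{extension} of $(v,u)$ is a tuple $(a_k)_{k\neq i}$ of good vertices $a_k\in V_k$ that forms a $K_{r+1}$ with $v$ and $u$. It defines a homomorphism sending $A_i$ to $v$, each other $A_k$ to $a_k$, and all of $B_1\cup\dots\cup B_r$ to $u$. With $\omega\coloneqq p+(r-1)q$, this homomorphism sends $h\omega$ edges of $J$ to each clique edge at $u$, and $q^2$ edges to each other clique edge.

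Distribute the weight $c'(v,u)/(h\omega)$ equally among the extensions of $(v,u)$, and charge the load on $vu$ to $(v,u)$. Let $m_2$ be the total weight obtained from all pairs.

\begin{claim}\label{cl:second}
Every pair $(v,u)$ with $u\in U(v)$ has an extension. The extensions of all pairs together put load at most $5/9+O(\gamma)$ on each crossing edge.
\end{claim}

\begin{poc}
Let $y\coloneqq u$ if $v$ is good, and $y\coloneqq v$ otherwise. In both cases, the other vertex of the pair is good. Choose the vertices $a_k$ one at a time among the neighbours of $y$. At each step we must avoid $W$ and the non-neighbours in $V_k$ of at most $r-1$ good vertices. By~\eqref{eq:cross-degree}, this leaves at least
\[
d(y,V_k)-r\gamma n\geq(1-3r^2\gamma)\,d(y,V_k)
\]
choices. Hence at least $9/10$ of the tuples in $\prod_{k\neq i}(N(y)\cap V_k)$ are extensions, and every extension lies in this product. For a uniformly random extension, distinct indices $k,l\neq i$ and any vertices $a,a'$, it follows that
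\[
\mathbb P(a_k=a)\leq\frac{10}{9\,d(y,V_k)}=O(1/n),\qquad
\mathbb P(a_k=a,\ a_l=a')=O(1/n^2).
\]

Fix a crossing edge, and first consider it in the role of $ua_k$. At most $\din(u)$ pairs $(v,u)$ contribute, each with budget at most $1/2$. If $u$ is bad, then $y=u$ for all these pairs, and by~\eqref{eq:cross-degree} the load is at most
\[
\frac{\din(u)}2\cdot\frac{10}{9\,d(u,V_k)}\leq\frac59.
\]
Since $a_k$ is good, this applies to at most one orientation of the edge. If $u$ is good, then $\din(u)\leq2\gamma n$ and the load is $O(\gamma)$.

For the remaining roles, note that $q^2/(h\omega)=O(1)$. The load in the role of $va_k$ is therefore $O(s(v)/n)=O(\gamma)$, and the load in the role of $a_ka_l$ is $O(\sum_vs(v)/n^2)=O(\gamma)$.
\end{poc}

By Claims~\ref{cl:first} and~\ref{cl:second}, the two collections together form a weighted $J$-packing in which each crossing edge has load at most $3/4$. By~\eqref{eq:budget}, Claim~\ref{cl:first} and $\omega\leq rq$,
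\[
m_2\geq\frac{\gamma\Delta/8+rhp(m_0-m_1)}{rhq}.
\]
Since $q\leq2p$ and $1-p/q\leq4t$, we obtain
\[
hp(m_1+m_2-m_0)\geq\frac{\gamma\Delta}{16r}-4t\cdot hp(m_0-m_1)
\geq\left(\frac{\gamma}{16r}-O(t/\gamma)\right)\Delta\geq\frac{t\Delta}2.
\]
Using $hp=t\,e(F)$ and~\eqref{eq:excess}, we conclude that
\[
m_1+m_2\geq\frac{\delta_0n^2+\Delta}{2e(F)}\geq\frac{e(G)}{e(F)}.
\]
Scaling down gives a packing of the required size.

Let $R$ consist of the crossing edges. It remains to count walks. If $v\in V_i$ and $y\in V_j$ with $i\neq j$, then by~\eqref{eq:cross-degree} there are at least $(n/3r)^2-\Delta\geq n^2/(10r^2)$ edges between $N(v)\cap V_j$ and $N(y)\cap V_i$. Each gives a walk of length $3$ from $v$ to $y$ in $R$. If $i=j$, then we first step from $v$ to another part, and obtain at least $n^3/(30r^3)$ walks of length $4$. Both bounds exceed $tn^{\ell-1}$.
\end{proof}

\section{Extending the packing along the path}\label{sec:path}

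A homomorphic image of the pendant path can walk to a chosen edge and then move back and forth on it. We use this to fill the room left by the cores.

\begin{proposition}\label{prop:perfect}
Every graph $G$ of sufficiently large order $n$ with $\delta(G)\geq\delta_0n$ has a perfect weighted $F$-packing.
\end{proposition}

\begin{proof}
Take the packing $w$ and the graph $R$ from Proposition~\ref{prop:core}, and put $m\coloneqq e(G)/e(F)$. Let $\rho(e)$ be $1$ minus the load of $e$. Then $0\leq\rho(e)\leq1$ for every edge, $\rho(e)\geq1/4$ on $R$, and
\begin{equation}\label{eq:residual}
\sum_e\rho(e)=e(G)-m\,e(J)=mM.
\end{equation}
Let $w_v$ be the total weight of the homomorphisms sending $o$ to $v$. Each of them sends all $q^2$ edges between $A_1$ and $A_2$ to an edge at $v$, so $w_v\leq n/q^2$.

Fix an endpoint $y_f$ of each edge $f$ of $G$. For each vertex $v$, fix a length $\ell(v,f)\in\{2,3,4\}$ given by Proposition~\ref{prop:core} for $v$ and $y_f$. Let $P(v,f)$ be the following random walk of length $M$. Its \emph{initial segment} is a uniformly random walk of length $\ell(v,f)$ from $v$ to $y_f$ in $R$, and all its later steps traverse $f$.

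Consider a vector $\tau$ in the box $Q\coloneqq[0,2/M]^{E(G)}$. For each $\psi\colon J\to G$ and each edge $f$, extend $\psi$ to $F$ by mapping the pendant path to $P(\psi(o),f)$. Distribute the weight $w(\psi)\tau_f/m$ among these extensions according to the law of the walk. The total weight is
\[
T\coloneqq\sum_f\tau_f\leq\frac{2e(G)}M\leq\min\left\{4m,\frac{n^2}M\right\}.
\]
The steps after the initial segments put load $M_f\tau_f$ on $f$, where
\[
M_f\coloneqq\sum_v\frac{w_v}m\bigl(M-\ell(v,f)\bigr)\geq\frac M2.
\]
Let $\Lambda_\tau(e)$ be the load that the initial segments put on $e$. It is linear in $\tau$ and vanishes outside $R$.

We claim that $\Lambda_\tau(e)\leq1/4$. The initial segments starting at a given vertex have total weight at most $4n/q^2$, and those ending at a given vertex have total weight at most $2n/M$. A random initial segment uses $e$ as its first step with probability at most $1/(tn)$, and only if it starts at an endpoint of $e$. The analogous statement holds for the last step. Each of the at most two other steps uses $e$ with probability at most $2/(tn^2)$. By~\eqref{eq:sizes},
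\[
\Lambda_\tau(e)\leq\frac8{tq^2}+\frac4{tM}+\frac4{tM}\leq\frac{16}{tq^2}\leq256t\leq\frac14.
\]

It follows that $0\leq\rho(f)-\Lambda_\tau(f)\leq1$ for every edge $f$, so the continuous map
\[
\tau\longmapsto\left(\frac{\rho(f)-\Lambda_\tau(f)}{M_f}\right)_{f\in E(G)}
\]
sends $Q$ to itself. By Brouwer's theorem, it has a fixed point $\tau$. For this $\tau$, the pendant paths put load exactly $\rho(f)$ on every edge $f$. Their total load is $TM$, so~\eqref{eq:residual} gives $T=m$. The extensions of each $\psi$ therefore have total weight $w(\psi)$, and the cores put load $1-\rho(f)$ on $f$. Hence the packing is perfect.
\end{proof}

\section{Passing to exact decompositions}\label{sec:exact}

\subsection{Approximate decompositions and vortices}

Following~\cite{GKLMO19}, we use two auxiliary thresholds. Let $\delta_F^{0+}$ be the least $\delta\geq0$ such that, for all $\eta,\mu>0$, every graph of sufficiently large order $n$ and minimum degree at least $(\delta+\mu)n$ has edge-disjoint copies of $F$ covering all but at most $\eta n^2$ edges. Let $\delta_F^{vx}$ be the least $\delta\geq0$ such that, for all $\mu>0$, every such graph has the following property: for each vertex $v$ with $\gcd(F)\mid d(v)$, some edge-disjoint copies of $F$ cover all edges at $v$.

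The first result we need extends a theorem of Haxell and R\"odl~\cite{HR01}. In~\cite{BDHMM24}, it is stated for fractional decompositions into \emph{condensations} of $F$, which are the homomorphic images of $F$ with edges weighted by their multiplicities.

\begin{theorem}[{\cite[Theorem~1.3]{BDHMM24}}]\label{thm:condensation}
For every graph $F$ and every $\eta>0$, there is $n_0$ such that every graph on $n\geq n_0$ vertices with a perfect weighted $F$-packing has edge-disjoint copies of $F$ covering all but at most $\eta n^2$ edges.
\end{theorem}

A \emph{$(\delta,\mu,m)$-vortex} in $G$ is a sequence $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_\ell$ with $|U_\ell|=m$ such that, for every $i\in[\ell]$,
\[
|U_i|=\lfloor\mu|U_{i-1}|\rfloor
\qquad\text{and}\qquad
d(v,U_i)\geq\delta|U_i|\quad\text{for all }v\in U_{i-1}.
\]

\begin{lemma}[{\cite[Lemma~4.3]{GKLMO19}}]\label{lem:vortex}
Let $\delta\in[0,1]$ and $1/m'\ll\mu<1$. Every graph on $n\geq m'$ vertices with minimum degree at least $\delta n$ has a $(\delta-\mu,\mu,m)$-vortex for some $m$ with $\lfloor\mu m'\rfloor\leq m\leq m'$.
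\end{lemma}

\begin{lemma}[{\cite[Lemma~5.1]{GKLMO19}}]\label{lem:near-optimal}
Let $F$ be a graph, let $\delta\geq\max\{\delta_F^{0+},\delta_F^{vx}\}$, and let $1/m\ll\mu,1/|V(F)|$. Suppose that $\gcd(F)$ divides all degrees of $G$, that $\delta(G)\geq(\delta+3\mu)|V(G)|$, and that $U_0\supseteq\dots\supseteq U_\ell$ is a $(\delta+4\mu,\mu,m)$-vortex in $G$. Then $G-E(H)$ has an $F$-decomposition for some subgraph $H$ of $G[U_\ell]$.
\end{lemma}

\subsection{The upper bound}

We return to the graph $F$ of Construction~\ref{cons:F}. Let $F^-$ be obtained by deleting the last vertex of the pendant path, and call the new last vertex the \emph{tip}. A copy of $F^-$, together with any edge from its tip to a vertex outside it, is a copy of $F$.

\begin{lemma}\label{lem:rooted}
Let $\mu>0$, and let $G$ be a graph of sufficiently large order $n$ with $\delta(G)\geq(1-1/r+\mu)n$. For every vertex $y$ and every set $X$ of at most $\mu n/2$ vertices, $G$ has a copy of $F^-$ with tip $y$ whose other vertices avoid $X$. Moreover, $\delta_F^{vx}\leq1-1/r$.
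\end{lemma}

\begin{proof}
By the Erd\H{o}s--Stone theorem, $G-(X\cup\{y\})$ contains a copy of $J$. Within this graph, greedily attach a path of length $M-3$ at $o$. Its last vertex has at least $2\mu n$ common neighbours with $y$ in $G$. An unused one outside $X$ completes the required copy.

For the second statement, fix a vertex $v$ of $G$ and process its neighbours $y$ one at a time. For each $y$, we find a copy of $F^-$ with tip $y$ that is edge-disjoint from the earlier copies. We require its other vertices to avoid the set $X$ consisting of $v$ and all vertices that lie in at least $\sqrt n$ earlier copies. Then $|X|=o(n)$ at every step, and no vertex ever lies in more than $\sqrt n+2$ copies. Deleting the edges of the earlier copies thus lowers the minimum degree by $o(n)$, so the first statement applies with $\mu/2$ in place of $\mu$. Adding the edge $yv$ to the copy with tip $y$, for every $y$, covers all edges at $v$.
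\end{proof}

The absorbers below are a simple instance of the transformer method of~\cite{BKLO16,GKLMO19}.

\begin{proposition}\label{prop:upper}
We have $\delta_F\leq\delta_0$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:perfect} and Theorem~\ref{thm:condensation} give $\delta_F^{0+}\leq\delta_0$, and Lemma~\ref{lem:rooted} gives $\delta_F^{vx}\leq\delta_0$. Let $\mu>0$ be small, and let $1/n\ll1/m'\ll\mu,1/|V(F)|$. Take an $F$-divisible $n$-vertex graph $G$ with $\delta(G)\geq(\delta_0+6\mu)n$. By Lemma~\ref{lem:vortex}, it has a $(\delta_0+5\mu,\mu,m)$-vortex $U_0\supseteq\dots\supseteq U_\ell$ with $\lfloor\mu m'\rfloor\leq m\leq m'$.

For each subgraph $H$ of $G[U_\ell]$ with $e(F)\mid e(H)$, in turn, we build a graph $K_H\subseteq G$ such that both $K_H$ and $K_H\cup H$ have $F$-decompositions. Call a vertex \emph{new} if it lies outside $U_1$ and has not yet been used. The number of used vertices will be bounded independently of $n$, and $|U_1|\leq\mu n$. Hence all the choices below are possible by the minimum degree condition, the Erd\H{o}s--Stone theorem and Lemma~\ref{lem:rooted}.

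Let $H'$ be a union of $e(H)/e(F)$ disjoint copies of $F$ on new vertices, and fix a bijection $e\mapsto e'$ from $E(H)$ to $E(H')$. For each $e$, choose endpoints $v\in e$ and $v'\in e'$ and a new common neighbour $u$ of $v$ and $v'$. Then choose copies $S_1,S_2,S_3$ of $F^-$ with tips $v,u,v'$, respectively, and with all other vertices new. Put
\[
T_e\coloneqq S_1\cup S_2\cup S_3\cup\{vu,uv'\}.
\]
We have the $F$-decompositions
\begin{align*}
T_e+e&=(S_1+e)\cup(S_2+vu)\cup(S_3+uv'),\\
T_e+e'&=(S_1+vu)\cup(S_2+uv')\cup(S_3+e').
\end{align*}
Let $K_H\coloneqq H'\cup\bigcup_eT_e$. The second line decomposes $K_H$. The first line, together with the copies of $F$ forming $H'$, decomposes $K_H\cup H$.

The graphs $K_H$ are edge-disjoint. Their union $K$ has boundedly many edges, none of them inside $U_1$. Thus $G-E(K)$ has minimum degree at least $(\delta_0+3\mu)n$, and $U_0,\dots,U_\ell$ is a $(\delta_0+4\mu,\mu,m)$-vortex in it. Since $\gcd(F)=1$, Lemma~\ref{lem:near-optimal} gives a subgraph $H$ of $G[U_\ell]$ such that $G-E(K)-E(H)$ has an $F$-decomposition. Both $e(G)$ and $e(K)$ are divisible by $e(F)$, so $e(H)$ is as well. Hence $K\cup H$ has an $F$-decomposition, and so does $G$. As $\mu$ can be arbitrarily small, the result follows.
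\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The roots were located in~\eqref{eq:root}. The graph $F$ of Construction~\ref{cons:F} is connected and $(r+1)$-chromatic, and Propositions~\ref{prop:lower} and~\ref{prop:upper} give $\delta_0\leq\delta_F^*\leq\delta_F\leq\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Theorem~\ref{thm:formula} with
\[
r=2,\qquad t=\frac1{k+2},\qquad\lambda=\frac{k+3}{k+1}\leq1+4t.
\]
Here $4/\kappa=4\lambda/(\lambda+1)^2=1-t^2$, so $\varphi(\delta)=2\delta-1-t^2\delta^2$. In terms of $y\coloneqq t\delta$, the equation $\varphi(\delta)=4t\delta$ becomes
\[
y^2-2ky+1=0.
\]
Its smaller root is $1/(k+\sqrt{k^2-1})$, which gives the stated threshold.

For every squarefree integer $d\geq2$, Pell's equation $k^2-dj^2=1$ has integer solutions with $k$ arbitrarily large. For such $k$, the threshold generates $\mathbb Q(\sqrt d)$.
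\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix a rational $t\in(0,t_0]$, with denominator $b$. For each integer $k\geq1/(4t)$, let $\delta_k$ be the threshold given by Theorem~\ref{thm:formula} for $\lambda=1+1/k$. Then $\sigma=a/N_k$, where
\[
a\coloneqq\lfloor r^2/4\rfloor,\qquad N_k\coloneqq r^2k(k+1)+a.
\]
By~\eqref{eq:root}, the number $Y_k\coloneqq r\delta_k-r+2$ lies in $(1,2)$. By~\eqref{eq:expanded}, it satisfies
\begin{equation}\label{eq:integral}
aY_k^2=4N_k\bigl(Y_k-1-rt(Y_k+r-2)\bigr).
\end{equation}
This equation recovers $N_k$ from $Y_k$, so the numbers $Y_k$ are distinct. After multiplication by $b$, it has integer coefficients and leading coefficient $ab$. Hence the denominator of any rational $Y_k$ divides $ab$. Only finitely many such rationals lie in $(1,2)$, so $\delta_k$ is irrational for all large $k$.

Dividing~\eqref{eq:integral} by $N_k$ and letting $k\to\infty$ shows that
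\[
\delta_k\longrightarrow\frac{1-1/r}{1-rt}.
\]
As $t$ ranges over the rationals in $(0,t_0]$, these limits are dense in the interval from $1-1/r$ to $(1-1/r)/(1-rt_0)$, as required.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system.

\end{document}
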